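\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Conj}{Conjecture}[section]
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\def\cN{\mathcal N}
\DeclareMathOperator{\CT}{CT}
\def\pmod #1{\ ({\rm{mod}}\ #1)}

\begin{document}
\title{The optimal modulus for sums of powers of Ap\'ery polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $A_k^{(\alpha)}(x)=\sum_{j=0}^k\binom{k}{j}^{\alpha}\binom{k+j}{j}^{\alpha}x^j$. Pan proved that $n$ divides
$$
S_n(x)=\sum_{k=0}^{n-1}\epsilon^k(2k+1)A_k^{(\alpha)}(x)^m,\qquad \epsilon=\pm1.
$$
We find the largest integer dividing $S_n(x)$ for all $n$, $m$, $\alpha$ and $\epsilon$. It is $n$ if $\epsilon=-1$, or if $\alpha=1$ and $m$ is odd; it is $n^2$ if $(\epsilon,\alpha,m)=(1,1,2)$; and it is $2^{\nu_2(n)}n$ in every other case. We also lift Pan's congruence from the modulus $p^{\nu_p(n)}$ to $p^{2\nu_p(n)}$. This gives sharp bounds for the $p$-adic orders of the values of $S_n(x)$, and proves two conjectures of Z.-W. Sun and one of Guo in a stronger form.
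\end{abstract}
\maketitle

\section{Introduction}
The numbers
$$
A_n=\sum_{k=0}^n\binom{n}{k}^2\binom{n+k}{k}^2
$$
come from Ap\'ery's proof \cite{Apery} that $\zeta(3)$ is irrational. They are values of the generalized Ap\'ery polynomials, or Schmidt polynomials,
$$
A_n^{(\alpha)}(x)=\sum_{k=0}^n\binom{n}{k}^{\alpha}\binom{n+k}{k}^{\alpha}x^k\qquad(\alpha=1,2,\ldots).
$$
Here $A_n(x)=A_n^{(2)}(x)$ is the Ap\'ery polynomial and $D_n(x)=A_n^{(1)}(x)$ is the central Delannoy polynomial. Throughout, $\alpha$ and $m$ are positive integers, $\epsilon\in\{1,-1\}$, and
$$
S_n(x)=\sum_{k=0}^{n-1}\epsilon^k(2k+1)A_k^{(\alpha)}(x)^m,\qquad T_n(x)=\frac{S_n(x)}n.
$$
We write $\nu_p$ for the $p$-adic order and $\Z_p$ for the ring of $p$-adic integers. Congruences between polynomials are meant coefficientwise.

The divisibility of these sums was first studied by Sun \cite{Sun1,Sun2}. Guo and Zeng \cite{GuoZeng} showed that
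\begin{equation}\label{pan}
S_n(x)\equiv0\pmod n
\end{equation}
when $m=1$. Using $q$-congruences, Pan \cite{Pan} proved (\ref{pan}) for every $m$, which settled conjectures of Sun and of Guo and Zeng. Later, Chen and Guo \cite{ChenGuo} extended (\ref{pan}) to multi-variable Schmidt polynomials and to the weights $k^t(k+1)^t(2k+1)$. For these weights with $t\geq1$, Li and Wang \cite{LiWang} obtained moduli built from three consecutive integers.

These extensions change the summand, and do not tell us whether $n$ is the right modulus for $S_n(x)$ itself. Sometimes it is not. Sun \cite{Sun2} found that the modulus can be raised to $n^2$ when $(\epsilon,\alpha,m)=(1,1,2)$, and his formula \cite[(1.5)]{Sun1} for the case $(1,2,1)$ shows an extra power of $2$. Further divisibility is also expected at special values of $x$. In the following conjecture, (\ref{c1}) and (\ref{c2}) are \cite[Conjecture 4.3(ii)]{Sun1}, and (\ref{c3}) is \cite[Conjecture 5.1]{Guo}.
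\begin{Conj}[Sun, Guo]\label{conj}
For each prime $p$, each $a\in\Z_p$ and each $n\geq1$,
\begin{align}
\nu_p\bigg(\frac1n\sum_{k=0}^{n-1}(-1)^k(2k+1)A_k(a)\bigg)&\geq\min\{\nu_p(n),\nu_p(4a-1)\},\label{c1}\\
\nu_p\bigg(\frac1n\sum_{k=0}^{n-1}(-1)^k(2k+1)D_k(a)^3\bigg)&\geq\min\{\nu_p(n),\nu_p(4a+1)\},\label{c2}\\
\nu_p\bigg(\frac1n\sum_{k=0}^{n-1}(2k+1)D_k(a)^3\bigg)&\geq\min\{\nu_p(n),\nu_p(4a+3)\}.\label{c3}
\end{align}
\end{Conj}
The case $n=p$ was treated in \cite{GuoZeng} and \cite{Guo}.

Our first result gives the optimal modulus in (\ref{pan}) for all values of the parameters.
\begin{Thm}\label{t1}
The greatest common divisor of the coefficients of $S_n(x)$ is
$$
\begin{cases}
n&\text{if $\epsilon=-1$, or if $\alpha=1$ and $m$ is odd},\\
n^2&\text{if $(\epsilon,\alpha,m)=(1,1,2)$},\\
2^{\nu_2(n)}n&\text{otherwise}.
\end{cases}
$$
\end{Thm}
In particular, for all $m$ and $n$,
$$
\sum_{k=0}^{n-1}(2k+1)A_k(x)^m\equiv0\pmod{2^{\nu_2(n)}n},
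$$
and there are no $m$ and $n$ for which this modulus can be enlarged.

Although $S_n(x)$ seldom vanishes modulo $n^2$, it always obeys a recursion modulo each prime power $p^{2\nu_p(n)}$. We state this in terms of $T_n(x)$.
\begin{Thm}\label{t2}
We have $T_n(x)\in\Z[x]$. For each prime $p$ there are polynomials $\gamma_i(x)\in p^{i-1}\Z[x]$, $i\geq1$, not depending on $n$, such that
\begin{equation}\label{rec}
T_n(x)\equiv\sum_{i=1}^{r}\gamma_i(x)\,T_{n/p^i}(x^{p^i})\pmod{p^{r}},\qquad r=\nu_p(n),
\end{equation}
for all $n\geq1$. In particular,
\begin{equation}\label{lucas}
T_{pn}(x)\equiv T_p(x)T_n(x^p)\pmod p.
\end{equation}
\end{Thm}
From (\ref{rec}) we obtain a sharp form of (\ref{pan}) at each individual value of $x$.
\begin{Thm}\label{t3}
Let $p$ be a prime and $a\in\Z_p$. Let $h$ be the least positive integer such that $p^{2h}\nmid S_{p^h}(a)$, with $h=\infty$ if there is none. Then $h$ is unchanged when $a$ is changed modulo $p$. If $n=p^re$ with $p\nmid e$, then
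\begin{equation}\label{height}
\nu_p(S_n(a))\geq 2r-\lfloor r/h\rfloor,
\end{equation}
where $\lfloor r/\infty\rfloor=0$. If $h$ is finite and divides $r$, then equality holds if and only if $p\nmid S_e(a)$; so it holds for $e=1$.
\end{Thm}
Thus the single sum $S_p(a)$ decides between two alternatives. If $p^2\nmid S_p(a)$, then Pan's exponent is exact for every $n=p^r$. If $p^2\mid S_p(a)$, then
$$
\nu_p(S_n(a))\geq\lceil 3\nu_p(n)/2\rceil\qquad\text{for all }n.
$$
For example, $9\mid A_0^m+3A_1^m+5A_2^m$ when $m$ is even, so for such $m$ the sum $\sum_{k=0}^{n-1}(2k+1)A_k^m$ is a multiple of $2^{\nu_2(n)}3^{\lceil\nu_3(n)/2\rceil}n$. The constant $3/2$ is best possible, as we show at the end of Section 4.

We do not compute $h$ in general, but we do so for the three sums in Conjecture \ref{conj}.
\begin{Thm}\label{t4}
Let $p$ be an odd prime, let $a\in\Z_p$, and put
$$
\Delta(x)=\begin{cases}
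1-4x&\text{if }(\epsilon,\alpha,m)=(-1,2,1),\\
(x+1)^2(4x+1)&\text{if }(\epsilon,\alpha,m)=(-1,1,3),\\
-x^2(4x+3)&\text{if }(\epsilon,\alpha,m)=(1,1,3).
\end{cases}
$$
In each of these cases, if $p\mid\Delta(a)$ then $\nu_p(S_n(a))\geq2\nu_p(n)$ for all $n\geq1$, and if $p\nmid\Delta(a)$ then $\nu_p(S_{p^r}(a))=r$ for all $r\geq0$.
\end{Thm}
This proves Conjecture \ref{conj}, and more: as soon as the minimum in (\ref{c1})--(\ref{c3}) is positive, $p$ is odd and the minimum may be replaced by $\nu_p(n)$. When the minimum is zero, the assertion is (\ref{pan}).

In place of $q$-congruences we use constant terms of Laurent polynomials. Congruences of the shape (\ref{rec}) for coefficients of powers of a Laurent polynomial come from the work of Stienstra \cite{Stienstra} on formal groups, and the decomposition (\ref{delta}) below is taken from Vlasenko \cite{Vlasenko1}; see also \cite{MellitVlasenko,Vlasenko2}. Lemmas \ref{kernel} and \ref{repr} are what bring $T_n(x)$ within reach of that method. We prove Theorem \ref{t2} in Section 2, Theorem \ref{t1} in Section 3, and the remaining two theorems in Section 4.

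\section{Proof of Theorem \ref{t2}}
We write $\CT$ for the constant term with respect to all auxiliary variables (those named $u$ or $w$, possibly with subscripts). We shall often use the following fact, valid in any commutative ring:
\begin{equation}\label{lift}
f\equiv g\pmod p\quad\Longrightarrow\quad f^n\equiv g^n\pmod{p^{\nu_p(n)+1}}.
\end{equation}
Recall that $D_k(z)=P_k(2z+1)$, where $P_k$ is the Legendre polynomial. Hence $D_k(-1-z)=(-1)^kD_k(z)$.

\begin{Lem}\label{kernel}
There are polynomials $V_1,V_2,\ldots\in\Z[y,z]$ such that, for all $n\geq1$,
$$
\frac1n\sum_{k=0}^{n-1}(2k+1)D_k(y)D_k(z)=\sum_{d\mid n}d\,(y-z)^{n/d-1}V_d(y,z)^{n/d}.
$$
\end{Lem}
\begin{proof}
Put $E_n=(D_n-D_{n-1})/2$ and $F_n=(D_n+D_{n-1})/2$. The Christoffel--Darboux formula
$$
\sum_{k=0}^{n-1}(2k+1)P_k(\xi)P_k(\eta)=n\,\frac{P_n(\xi)P_{n-1}(\eta)-P_{n-1}(\xi)P_n(\eta)}{\xi-\eta}
$$
becomes
\begin{equation}\label{cd}
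\frac1n\sum_{k=0}^{n-1}(2k+1)D_k(y)D_k(z)=\frac{G_n(y,z)}{y-z},
\end{equation}
where $G_n(y,z)=E_n(y)F_n(z)-F_n(y)E_n(z)$. Working in the ring $\Z[z]((u))$ of formal Laurent series, we have
\begin{align*}
E_n(z)&=\sum_{j=0}^n\binom nj\binom{n+j-1}{n}z^j=\CT\bigg(\frac{1-u+z}{u(1-u)}\bigg)^n,\\
F_n(z)&=\sum_{j=0}^n\binom nj\binom{n+j-1}{j}z^j=\CT\bigg(\frac{z+u}{u(1-u)}\bigg)^n.
\end{align*}
Every $f$ in this ring satisfies $f(z,u)^p\equiv f(z^p,u^p)\pmod p$. So if $r=\nu_p(n)\geq1$, then (\ref{lift}) gives $E_n(z)\equiv E_{n/p}(z^p)$ and $F_n(z)\equiv F_{n/p}(z^p)$ modulo $p^r$. Therefore
$$
G_n(y,z)\equiv G_{n/p}(y^p,z^p)\pmod{p^r}.
$$

Define $W_1,W_2,\ldots\in\Q[y,z]$ recursively by $G_n=\sum_{d\mid n}dW_d^{n/d}$. We check that they have integral coefficients; this is Dwork's lemma on ghost components. Assume it for all indices less than $n$, and let $p$ be a prime with $r=\nu_p(n)\geq1$. By (\ref{lift}),
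$$
G_n\equiv\sum_{d\mid n/p}d\,W_d(y^p,z^p)^{n/(pd)}\equiv\sum_{d\mid n/p}d\,W_d^{n/d}\pmod{p^r}.
$$
The divisors of $n$ which do not divide $n/p$ are multiples of $p^r$. Hence $p^r$ divides the integral polynomial $nW_n=G_n-\sum_{d\mid n,\,d<n}dW_d^{n/d}$. As $p$ was arbitrary, $W_n\in\Z[y,z]$.

Finally $G_n(y,y)=0$ for all $n$, so $W_n(y,y)=0$ by induction. Thus $W_n=(y-z)V_n$ with $V_n\in\Z[y,z]$, and the lemma follows from (\ref{cd}).
\end{proof}

Put
$$
b_j=b_j(k)=\binom kj\binom{k+j}j,
$$
regarded as a polynomial in $k$. We need the identity
\begin{equation}\label{prod}
b_ib_j=\sum_{l=\max\{i,j\}}^{i+j}c(i,j,l)\,b_l,\qquad c(i,j,l)=\binom{i+j}l\binom li\binom lj.
\end{equation}
It is a case of the Pfaff--Saalsch\"utz summation, and was applied to the present sums in \cite{GuoZeng}, \cite{Guo} and \cite[(3.3)]{ChenGuo}. Let
$$
\phi(y,z;w)=\frac{(1+y+yw)(1+z+zw)}w.
$$
By the binomial theorem, $\CT\phi(y,z;w)^l=\sum_{i,j}c(i,j,l)y^iz^j$. So (\ref{prod}) says that
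\begin{equation}\label{mult}
D_k(y)D_k(z)=\CT D_k\big(\phi(y,z;w)\big).
\end{equation}

Consider Laurent polynomials in finitely many auxiliary variables, with coefficients in $\Z[x]$. We say that such a polynomial has \emph{width} $t$ if all exponents of all auxiliary variables in it lie in $[-t,t]$.

\begin{Lem}\label{repr}
There are Laurent polynomials $Y$ and $Z$ of width $1$ such that
\begin{equation}\label{YZ}
\epsilon^kA_k^{(\alpha)}(x)^m=\CT\big(D_k(Y)D_k(Z)\big)\qquad\text{for all }k\geq0.
\end{equation}
\end{Lem}
\begin{proof}
Set $\Psi_1=z_1$ and $\Psi_{i+1}=\phi(\Psi_i,z_{i+1};w_i)$. By (\ref{mult}),
$$
D_k(z_1)\cdots D_k(z_t)=\CT D_k(\Psi_t).
$$
The polynomial $\phi(y,z;w)$ has degree $1$ in each of $y$ and $z$. Hence $\Psi_t$ has degree at most $1$ in each $z_i$, and the exponents of each $w_i$ lie in $[-1,1]$. Moreover,
$$
A_k^{(\alpha)}(x)=\CT\bigg(D_k(u_1)\cdots D_k(u_{\alpha-1})D_k\Big(\frac x{u_1\cdots u_{\alpha-1}}\Big)\bigg).
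$$
Multiply $m$ copies of this identity, using new variables $u_i$ in each copy, and let $Y$ be the result of substituting the $\alpha m$ arguments of $D_k$ into $\Psi_{\alpha m}$. Each $u_i$ occurs in just two of these arguments, with exponents $1$ and $-1$, so $Y$ has width $1$. Take $Z=0$ if $\epsilon=1$ and $Z=-1$ if $\epsilon=-1$. Then $D_k(Z)=\epsilon^k$, and (\ref{YZ}) holds.
\end{proof}

Fix any pair $Y,Z$ of width $1$ satisfying (\ref{YZ}). Let $B$ be the ring of Laurent polynomials over $\Z[x]$ in their auxiliary variables, and put
$$
\Lambda=Y-Z,\qquad K_n(x)=\CT\Lambda^{n-1}.
$$

\begin{Lem}\label{key}
For each prime $p$ there are $\gamma_i(x)\in p^{i-1}\Z[x]$, $i\geq1$, with the following property. For every $v\in B$, the polynomials $U_n(x)=\CT(\Lambda^{n-1}v^n)$ satisfy
\begin{equation}\label{recU}
U_n(x)\equiv\sum_{i=1}^{r}\gamma_i(x)\,U_{n/p^i}(x^{p^i})\pmod{p^r},\qquad r=\nu_p(n).
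\end{equation}
\end{Lem}
\begin{proof}
Let $\sigma$ be the endomorphism of $B$ that raises $x$ and every auxiliary variable to the $p$-th power. Define $\delta_1,\delta_2,\ldots\in B$ recursively by
\begin{equation}\label{delta}
\Lambda^{p^s-1}=\sum_{i=1}^s\delta_i\,\sigma^i\big(\Lambda^{p^{s-i}-1}\big)\qquad(s\geq1),
\end{equation}
and let $\gamma_i=\CT\delta_i$. Since $(p^i-1)+p^i(p^{s-i}-1)=p^s-1$, induction shows that $\delta_s$ has width $p^s-1$. All exponents in $\sigma^i(f)$ are multiples of $p^i$, and so
\begin{equation}\label{split}
\CT\big(\delta_i\,\sigma^i(f)\big)=\gamma_i(x)\cdot(\CT f)(x^{p^i})\qquad(f\in B).
\end{equation}

We claim that, for every $s\geq1$, we have $\delta_s\in p^{s-1}B$ and
\begin{equation}\label{twist}
\Lambda^{p^s-1}f^{p^s}\equiv\sum_{i=1}^s\delta_i\,\sigma^i\big(\Lambda^{p^{s-i}-1}f^{p^{s-i}}\big)\pmod{p^s}\qquad(f\in B).
\end{equation}
Suppose that $\delta_i\in p^{i-1}B$ for $i\leq s$, as is trivially true when $s=1$. Since $\sigma^i(f)\equiv f^{p^i}\pmod p$, we get from (\ref{lift}) that $\sigma^i(f^{p^{s-i}})\equiv f^{p^s}\pmod{p^{s-i+1}}$. Multiplying (\ref{delta}) by $f^{p^s}$ therefore gives (\ref{twist}). For $f=\Lambda^{p-1}$, the difference of the two sides of (\ref{twist}) is exactly $\delta_{s+1}$. Hence $\delta_{s+1}\in p^sB$, and the claim follows by induction.

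Now let $n=p^re$ with $p\nmid e$. There is nothing to prove if $r=0$. Otherwise take $s=r$ and $f=\Lambda^{e-1}v^e$ in (\ref{twist}), and apply (\ref{split}).
\end{proof}

We can now prove Theorem \ref{t2}. By (\ref{YZ}) and Lemma \ref{kernel},
$$
T_n(x)=\sum_{d\mid n}d\,U^{(d)}_{n/d}(x),\qquad\text{where}\quad U_l^{(d)}(x)=\CT\big(\Lambda^{l-1}V_d(Y,Z)^l\big).
$$
In particular $T_n(x)\in\Z[x]$. For each $d\mid n$, Lemma \ref{key} gives
$$
d\,U^{(d)}_{n/d}(x)\equiv\sum_{i=1}^{\nu_p(n/d)}\gamma_i(x)\,d\,U^{(d)}_{n/(dp^i)}(x^{p^i})\pmod{p^{\nu_p(n)}}.
$$
The condition $i\leq\nu_p(n/d)$ is equivalent to $dp^i\mid n$, so summing over $d$ yields (\ref{rec}). Reducing (\ref{rec}) modulo $p$, we find $T_{pn}(x)\equiv\gamma_1(x)T_n(x^p)\pmod p$. The case $n=1$ shows that $\gamma_1\equiv T_p\pmod p$, and (\ref{lucas}) follows.\qed

\begin{Rem}
The same proof works when $A_k^{(\alpha)}(x)^m$ is replaced by a product $A_k^{(\alpha_1)}(x_1)\cdots A_k^{(\alpha_m)}(x_m)$ in several variables.

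Theorem \ref{t2} also has a meaning in terms of formal groups, which we shall not need. Let $R=\Z_{(p)}[x]$, let $\sigma(x)=x^p$, and let $f(t)=t+\cdots\in\Q[x][[t]]$. Hazewinkel's functional equation lemma \cite[\S2.2]{Hazewinkel} says that if $f(t)-p^{-1}\sum_{i\geq1}v_i\,(\sigma^if)(t^{p^i})\in R[[t]]$ for some $v_i\in R$, then $f^{-1}(f(t_1)+f(t_2))\in R[[t_1,t_2]]$. By (\ref{rec}), the hypothesis holds at every $p$ for
$$
f(t)=\sum_{n\geq1}\frac{S_n(x)}{n^2}\,t^n,
$$
with $v_i=\gamma_i/p^{i-1}$. So this series is the logarithm of a formal group law over $\Z[x]$.
\end{Rem}

\section{Proof of Theorem \ref{t1}}
Let $M$ be the greatest common divisor of the coefficients of $S_n(x)$. We know that $n\mid M$. If $\epsilon=-1$, then $S_n(0)=(-1)^{n-1}n$, and so $M=n$. For the rest of this section let $\epsilon=1$. Then $S_n(0)=n^2$, so that
\begin{equation}\label{between}
n\mid M\mid n^2.
\end{equation}
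We first find the primes at which $M$ is no more divisible than $n$.

\begin{Lem}\label{nonzero}
Suppose that $p$ is an odd prime and $(\alpha,m)\neq(1,2)$, or that $p=2$, $\alpha=1$ and $m$ is odd. Then $\nu_p(M)=\nu_p(n)$.
\end{Lem}
\begin{proof}
Write $n=p^re$ with $p\nmid e$. By (\ref{lucas}),
$$
T_n(x)\equiv T_p(x)T_p(x^p)\cdots T_p(x^{p^{r-1}})\,T_e(x^{p^r})\pmod p.
$$
The last factor has constant term $e$, and $\F_p[x]$ is a domain. So it suffices to find a coefficient of $S_p(x)$ that is not divisible by $p^2$.

If $p=2$, the coefficient of $x$ in $S_2(x)=1+3(1+2x)^m$ is $6m$, which is not divisible by $4$. If $\alpha=m=1$, the coefficient of $x^{p-1}$ in $S_p(x)$ is $(2p-1)\binom{2p-2}{p-1}$, which has $p$-adic order $1$.

It remains to treat $p=2g+1$ with $\alpha\geq2$ or $m\geq3$. We look at the coefficient of $x^{mg}$. The terms of $S_p(x)$ with $k<g$ do not contribute to it. The term $k=g$ contributes $p\binom{p-1}g^{\alpha m}$, which has order $1$. Now let $g<k<p$, and put $k'=p-1-k<g$. This term contributes $2k+1$ times a sum of products
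$$
b_{j_1}(k)^\alpha\cdots b_{j_m}(k)^\alpha,\qquad j_1+\cdots+j_m=mg,\quad 0\leq j_i\leq k.
$$
If $k'<j\leq k$, then $p$ divides $\binom{k+j}j$, and hence divides $b_j(k)$. At least one $j_i$ exceeds $k'$, so the product is divisible by $p^2$ when $\alpha\geq2$. When $m\geq3$, at least two of the $j_i$ exceed $k'$, since otherwise
$$
j_1+\cdots+j_m\leq k+(m-1)k'=2g+(m-2)k'<mg.
$$
Again the product is divisible by $p^2$. So the coefficient of $x^{mg}$ has order exactly $1$.
\end{proof}

We turn to the extra divisibility. Putting $z=0$ in (\ref{cd}) and comparing coefficients of $y^l$, we get $\sum_{k=0}^{n-1}(2k+1)b_l(k)=n\binom n{l+1}\binom{n+l}l$. Since $l+1$ divides $\binom{2l}l$, it follows that
\begin{equation}\label{catalan}
\sum_{k=0}^{n-1}(2k+1)\binom{2l}lb_l(k)=\frac{n^2}{l+1}\binom{2l}l\binom{n-1}l\binom{n+l}l\equiv0\pmod{n^2}.
\end{equation}
Also, (\ref{mult}) with $y=z=x$ gives Clausen's identity
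\begin{equation}\label{clausen}
D_k(x)^2=\sum_{l\geq0}\binom{2l}lb_l(k)(x^2+x)^l.
\end{equation}
Together with (\ref{between}), these two formulas show that $M=n^2$ when $(\alpha,m)=(1,2)$, which is Sun's case.

Let $\Z_{(2)}$ be the ring of rationals with odd denominator, and let $\cN\subset\Q[k]$ be the $\Z_{(2)}$-module spanned by the polynomials $\binom{2l}lb_l$, $l\geq0$. By (\ref{catalan}),
\begin{equation}\label{Nsum}
\nu_2\bigg(\sum_{k=0}^{n-1}(2k+1)f(k)\bigg)\geq2\nu_2(n)\qquad\text{for all }f\in\cN.
\end{equation}

\begin{Lem}\label{ring}
The module $\cN$ is a ring, and $b_j^\alpha\in\cN$ for all $j\geq0$ and $\alpha\geq2$.
\end{Lem}
\begin{proof}
Let $s(l)$ be the sum of the binary digits of $l$. We have
$$
\nu_2(l!)=l-s(l),\qquad s(2l)=s(l),\qquad s(i+j)\leq s(i)+s(j).
$$
In particular $\nu_2\binom{2l}l=s(l)$, so $\cN$ is spanned by the polynomials $2^{s(l)}b_l$. For $\max\{i,j\}\leq l\leq i+j$,
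$$
\nu_2(c(i,j,l))\geq\nu_2\binom{i+j}l=s(l)+s(i+j-l)-s(i+j)\geq s(l)-s(i)-s(j).
$$
By (\ref{prod}), $\cN$ is closed under multiplication. It contains $b_0=1$.

It is now enough to show that $b_j^2$ and $b_j^3$ lie in $\cN$. Since
$$
c(i,j,l)=\frac{(i+j)!}{i!\,j!}\cdot\frac{l!}{(i+j-l)!\,(l-i)!\,(l-j)!},
$$
we have
\begin{equation}\label{val}
\nu_2(c(i,j,l))=s(i)+s(j)-s(i+j)+s(i+j-l)+s(l-i)+s(l-j)-s(l).
\end{equation}
By (\ref{prod}), $b_j^2=\sum_{t=0}^jc(j,j,j+t)b_{j+t}$. Formula (\ref{val}) gives
\begin{align*}
&\nu_2(c(j,j,j+t))-s(j+t)\\
&\qquad=\big(s(j)+s(t)-s(j+t)\big)+\big(s(j-t)+s(2t)-s(j+t)\big)\geq0.
\end{align*}
So $b_j^2\in\cN$. Applying (\ref{prod}) once more,
$$
b_j^3=\sum_{t=0}^j\sum_{t'=0}^jc(j,j,j+t)\,c(j,j+t,j+t+t')\,b_{j+t+t'}.
$$
With $l=j+t+t'$, formula (\ref{val}) gives
\begin{align*}
&\nu_2\big(c(j,j,j+t)\,c(j,j+t,l)\big)-s(l)\\
&\qquad=s(j-t)+\big(s(2j)+s(t)-s(2j+t)\big)+\big(s(j)+s(t+t')-s(l)\big)\\
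&\qquad\qquad+\big(s(j-t')+s(2t')+s(t)-s(l)\big).
\end{align*}
Each bracket is non-negative by the subadditivity of $s$. Hence $b_j^3\in\cN$.
\end{proof}

Suppose that $\alpha\geq2$, or that $\alpha=1$ and $m$ is even. View each coefficient of $A_k^{(\alpha)}(x)^m$ as a polynomial in $k$. It lies in $\cN$: in the first case by Lemma \ref{ring}, and in the second by Lemma \ref{ring} and (\ref{clausen}). So (\ref{Nsum}) and (\ref{between}) give $\nu_2(M)=2\nu_2(n)$. All other cases and primes are covered by Lemma \ref{nonzero} or by the case $(\alpha,m)=(1,2)$ above. Theorem \ref{t1} is proved.\qed

\begin{Rem}
We have $(2k+1)^2=1+4b_1\in\cN$. So for $\alpha\geq2$ or even $m$, the sums $\sum_{k=0}^{n-1}(2k+1)^{2t+1}A_k^{(\alpha)}(x)^m$, $t\geq0$, which are multiples of $n$ by \cite[Section 4]{ChenGuo}, are also multiples of $2^{\nu_2(n)}n$.
\end{Rem}

\section{Proofs of Theorems \ref{t3} and \ref{t4}}
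Fix a prime $p$, and let $\gamma_1,\gamma_2,\ldots$ be as in Lemma \ref{key}. For $a\in\Z_p$, let $h(a)$ be the least $i\geq1$ with $\nu_p(\gamma_i(a))=i-1$, and let $h(a)=\infty$ if there is no such $i$. Since $\gamma_i/p^{i-1}\in\Z[x]$, the number $h(a)$ depends only on $a$ modulo $p$.

\begin{Lem}\label{order}
Suppose that $U_1=1,U_2,U_3,\ldots\in\Z[x]$ satisfy (\ref{recU}). Let $a\in\Z_p$, $h=h(a)$, and $n=p^re$ with $p\nmid e$. Then
$$
\nu_p(U_n(a))\geq r-\lfloor r/h\rfloor.
$$
If $h$ is finite and divides $r$, then equality holds if and only if $p\nmid U_e(a)$. Consequently $h$ is the least $i\geq1$ with $p^i\nmid U_{p^i}(a)$, and $h=\infty$ if there is no such $i$.
\end{Lem}
\begin{proof}
We use induction on $r$, treating all $a$ in a residue class modulo $p$ at once. The class is preserved by $a\mapsto a^p$. The case $r=0$ is trivial, so let $r\geq1$. Put $L_n=U_n/n$. Dividing (\ref{recU}) by $n$, we obtain
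\begin{equation}\label{log}
L_n(a)-\sum_{i=1}^r\frac{\gamma_i(a)}{p^i}\,L_{n/p^i}(a^{p^i})\in\Z_p.
\end{equation}
The order of $\gamma_i(a)/p^i$ is at least $0$ for $i<h$, equal to $-1$ for $i=h$, and at least $-1$ for $i>h$. By the induction hypothesis, the $i$-th summand in (\ref{log}) has order at least $-\lfloor(r-i)/h\rfloor$ if $i<h$, and at least $-1-\lfloor(r-i)/h\rfloor$ if $i\geq h$. Both bounds are at least $-\lfloor r/h\rfloor$. Hence $\nu_p(L_n(a))\geq-\lfloor r/h\rfloor$, which is the stated inequality.

Now let $r=hs$ with $s\geq1$. The same bounds show that all summands with $i\neq h$ have order at least $1-s$. So $\nu_p(L_n(a))=-s$ if and only if $\nu_p(L_{n/p^h}(a^{p^h}))=1-s$. By induction, the latter holds if and only if $p\nmid U_e(a^{p^h})$, that is, $p\nmid U_e(a)$.

The last assertion is the case $e=1$, $r\leq h$.
\end{proof}

Theorem \ref{t3} is Lemma \ref{order} with $U_n=T_n$, and its number $h$ equals $h(a)$.\qed

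\medskip
The lemma applies equally to $U_n=K_n=\CT\Lambda^{n-1}$, by Lemma \ref{key} with $v=1$. This gives a way to compute $h$:
\begin{equation}\label{hK}
h(a)=\inf\{i\geq1:\ p^i\nmid K_{p^i}(a)\}.
\end{equation}

To prove Theorem \ref{t4}, we choose $Y$ and $Z$ with a single auxiliary variable, as follows.
$$
\begin{array}{c|c|c|c}
(\epsilon,\alpha,m)&Y&Z&\Lambda=Y-Z\\ \hline
(-1,2,1)&xw^{-1}&-1-w&xw^{-1}+1+w\\
(-1,1,3)&\phi(x,x;w)&-1-x&(x+1)^2w^{-1}+(x+1)(2x+1)+x^2w\\
(1,1,3)&\phi(x,x;w)&x&(x+1)^2w^{-1}+x(2x+1)+x^2w
\end{array}
$$
In each row (\ref{YZ}) holds, by (\ref{mult}) and the relation $D_k(-1-z)=(-1)^kD_k(z)$. Write $\Lambda=\lambda_-w^{-1}+\lambda_0+\lambda_+w$. In each row $\lambda_0^2-4\lambda_-\lambda_+=\Delta(x)$, and
\begin{equation}\label{tri}
K_{l+1}=\sum_{0\leq j\leq l/2}\binom l{2j}\binom{2j}j\lambda_0^{l-2j}(\lambda_-\lambda_+)^j.
\end{equation}

Let $p=2g+1$. For $0\leq j\leq g$ we have $\binom{p-1}{2j}\equiv1$ and $\binom{2j}j\equiv(-4)^j\binom gj$ modulo $p$. So $K_p\equiv\Delta^g\pmod p$. If $p\nmid\Delta(a)$, then $h(a)=1$ by (\ref{hK}), and Theorem \ref{t3} gives $\nu_p(S_{p^r}(a))=r$.

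Suppose now that $p\mid\Delta(a)$. Then $a$ is congruent modulo $p$ to a root $a_0$ of $\Delta$, and $a_0\in\{0,-1,\pm1/4,-3/4\}\subset\Z_p$. The sum (\ref{tri}) depends only on $\lambda_0$ and the product $\lambda_-\lambda_+$. So at $x=a_0$ we may replace both $\lambda_-$ and $\lambda_+$ by $\mu=\lambda_0(a_0)/2\in\Z_p$. This gives
$$
K_n(a_0)=\CT\bigg(\frac{\mu(1+w)^2}w\bigg)^{n-1}=\binom{2n-2}{n-1}\mu^{n-1}\in n\Z_p.
$$
By (\ref{hK}), $h(a)=h(a_0)=\infty$. Now (\ref{height}) gives $\nu_p(S_n(a))\geq2\nu_p(n)$, and Theorem \ref{t4} is proved.\qed

\medskip
Finally we show that $h=2$ does occur. Let $(\epsilon,\alpha,m)=(-1,1,4)$, and take $Y=\phi(x,x;w)$ and $Z=-1-\phi(x,x;u)$. At $x=1$ we have $\Lambda=9+w+4w^{-1}+u+4u^{-1}$, so that
$$
K_{l+1}(1)=\sum_{0\leq j\leq l/2}\binom l{2j}\binom{2j}j^24^j9^{l-2j}.
$$
A direct calculation gives $K_7(1)\equiv0\pmod 7$ and $K_{49}(1)\equiv-7\pmod{49}$. Hence $h(1)=2$ for $p=7$, and Theorem \ref{t3} yields
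$$
\nu_7\bigg(\sum_{k=0}^{7^{2s}-1}(-1)^k(2k+1)D_k(1)^4\bigg)=3s\qquad(s=1,2,\ldots).
$$
So the constant $3/2$ after Theorem \ref{t3} cannot be increased.

\end{document}
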